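# The cost of measuring multivariate traces of partially known states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the number of copies needed to estimate a Bargmann invariant $\mathrm{Tr}[\rho_1\cdots\rho_n]$ grows with the dimension $d$, when some of the states are classically known and each adaptive measurement acts on at most $k$ systems. For fixed $n$ and $k$ and small constant error, this number is $\Theta(d^{h/(h+1)})$. If no state is known, $h$ is the least nonnegative integer with $n\le k2^h$. Otherwise it is the least one with $L\le k(2^{h+1}-1)$, where $L$ is the longest run of consecutive unknown states. In particular, a dimension-independent cost requires joint measurements on exactly $L$ systems. This improves the measurement-enhanced cycle test of Simonov, Wagner and Galvão. It also extends Liu's single-copy hierarchy to every $k$ and every arrangement of known states.

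## I. Introduction

The Bargmann invariant [1] of states $\rho_1,\ldots,\rho_n$ on $\mathbb C^d$ is

$$\Delta_n(\boldsymbol\varrho)=\mathrm{Tr}[\rho_1\rho_2\cdots\rho_n].\tag{1}$$

Such traces encode the basis-independent relations among states [2]. They include spectral moments and collective photonic phases [3], and they determine weak values and Kirkwood–Dirac quasiprobabilities [4]. The cycle test [2,5] estimates them by processing all $n$ systems together.

In many applications, $m$ of the states have a classical description. Building on Chiribella et al. [6], Simonov, Wagner and Galvão [7] showed that a circuit on the $n'=n-m$ unknown systems then suffices, provided that $m\le n'$ and no two known states are adjacent. Their circuit still acts jointly on all the unknown systems. How many systems must really be measured together, and what is the price of using fewer?

Partial answers exist when no state is known. For joint measurements on $k<n$ copies, Ye, Liu and Deng [8] proved that $\mathrm{Tr}[\rho^n]$ requires $\Omega(\sqrt d)$ copies, which is tight for $n\le2k$ (see also [9,10]). For $k=1$, Liu [11] found the optimal cost $\Theta(d^{h/(h+1)})$ with $h=\lceil\log_2n\rceil$, both for moments and for Eq. (1). To our knowledge, no lower bound beyond $\sqrt d$ was known for any $k\ge2$, and the effect of known states on the exponent had not been determined.

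In this work we settle the dimension dependence in all these cases. A *$k$-copy protocol* proceeds in rounds. In each round it requests at most $k$ fresh copies of unknown states, with repetitions allowed, and applies any joint measurement with finitely many outcomes. Its choices may be random and may depend on the known states and on earlier outcomes. Only classical information passes between rounds. It has *error $\epsilon$* if, on every input, its output is within $\epsilon$ of $\Delta_n$ with probability at least $2/3$.

**Theorem 1 (Main result).** *Fix $n$, $k$, and the positions of $m<n$ known states. Let $L$ be the largest number of cyclically consecutive unknown states. Let $h$ be the least nonnegative integer such that*

$$n\le k2^h\quad(m=0),\qquad\qquad L\le k(2^{h+1}-1)\quad(m\ge1).\tag{2}$$

*(a) For every $\epsilon\in(0,1)$, some $k$-copy protocol with error $\epsilon$ uses $O(d^{h/(h+1)}/\epsilon^2)$ copies.*

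*(b) There is an $\epsilon_0>0$ such that every $k$-copy protocol with error $\epsilon_0$ uses $\Omega(d^{h/(h+1)})$ copies.*

*The implied constants and $\epsilon_0$ depend only on $n$ and $k$.*

The first levels are as follows.

| Copies | No known state | At least one known state |
|---|---|---|
| $\Theta(1)$ | $n\le k$ | $L\le k$ |
| $\Theta(d^{1/2})$ | $k<n\le2k$ | $k<L\le3k$ |
| $\Theta(d^{2/3})$ | $2k<n\le4k$ | $3k<L\le7k$ |
| $\Theta(d^{3/4})$ | $4k<n\le8k$ | $7k<L\le15k$ |

For example, two-copy measurements need $\Theta(d^{2/3})$ copies at order five. With single-copy measurements at order four, knowing one state lowers the cost from $\Theta(d^{2/3})$ to $\Theta(\sqrt d)$.

**Corollary 2.** *For $k$-copy protocols at small constant error, $\mathrm{Tr}[\rho^t]$ has the cost given by Theorem 1 for $m=0$ and $n=t$. For a known unit vector $\phi$, $\langle\phi|\rho^t|\phi\rangle$ has the cost given for $m=1$ and $L=t$.*

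**Outline.** Section II reviews earlier protocols. Section III introduces the *nested cycle test* and proves part (a). It also gives a destructive test for the case $L\le k$. Section IV proves part (b) and Corollary 2. Section V discusses the results and their limits.

## II. Background

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. The letter $C$ denotes constants depending only on $n$ and $k$.

### A. Quantum circuits for measuring Bargmann invariants

Let $\mathtt{CYC}_j|a_1,\ldots,a_j\rangle=|a_2,\ldots,a_j,a_1\rangle$. For any operator $T$ on the last system,

$$\mathrm{Tr}[(\mathbb 1\otimes T)\,\mathtt{CYC}_j\,(\rho_1\otimes\cdots\otimes\rho_j)]=\mathrm{Tr}[\rho_1\cdots\rho_jT].\tag{3}$$

This is immediate for pure states and extends by linearity. The cycle test is the Hadamard test of $\mathtt{CYC}_n$, corresponding to $T=\mathbb 1$.

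### B. The measurement protocol by Simonov et al.

The measurement-enhanced cycle test [7] applies a controlled $\mathtt{CYC}_{n'}$, using $n'-1$ Fredkin gates. It measures the control qubit in a randomly chosen $X$ or $Y$ basis, and it measures $m$ of the systems with $\{\widetilde\rho_i,\mathbb 1-\widetilde\rho_i\}$, where the $\widetilde\rho_i$ are the known states. This gives access to

$$\mathrm{Tr}[\rho_{n'}\cdots\rho_{m+1}\widetilde\rho_m\rho_m\cdots\widetilde\rho_1\rho_1].\tag{4}$$

In our terms it is an $n'$-copy protocol. For $m\ge1$, the longest run in Eq. (4) has only $L=n'-m+1$ states.

### C. Protocols acting on few copies

Overlaps can be estimated from $O(\sqrt d)$ single copies by counting collisions in a shared random basis [12]. Short cycle tests give access to products of several states [8,9]. Liu [11] doubles the accessible order recursively, using earlier outcomes to filter later copies. Our upper bound draws on these three ideas and applies them to open products that end on known vectors.

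The lower bound of Ref. [11] interpolates between two ensembles, as ours will. Its analysis uses the fact that a single-copy likelihood is quadratic in the hidden vectors. A $k$-copy likelihood has degree $2k$ and can couple states that are far apart in Eq. (1), so we use a different argument.

## III. Nested cycle test

### A. Testing several matrix elements at once

Let $X=\rho_1\cdots\rho_j$ be a product of $1\le j\le k$ unknown states, which we call a *block*. Let $(x_i)$ and $(y_i)$ be two known orthonormal families of equal size. Define maps from $j$ systems to $j-1$ systems by $A_i=\langle x_i|\otimes\mathbb 1$ and $B_i=\mathbb 1\otimes\langle y_i|$, and set

$$M_{i,\omega}=\tfrac18(A_i+\omega B_i)^\dagger(A_i+\omega B_i),\qquad\omega^4=1 .$$

These operators sum to $\frac12\sum_i(A_i^\dagger A_i+B_i^\dagger B_i)\preceq\mathbb 1$. Adding a null outcome therefore completes them to a measurement. We call the outcome $(i,\omega)$ a *click* on $i$.

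Checking on pure states gives $\mathrm{Tr}[B_i^\dagger A_i(\rho_1\otimes\cdots\otimes\rho_j)]=\langle x_i|X|y_i\rangle$. Hence

$$\sum_\omega\omega\,p(i,\omega)=\tfrac12\langle x_i|X|y_i\rangle,\qquad\sum_\omega p(i,\omega)=\tfrac12\big(\langle x_i|\rho_1|x_i\rangle+\langle y_i|\rho_j|y_i\rangle\big).\tag{5}$$

This measurement is a variant of the circuit of Ref. [7]. One controls $(V\otimes\mathbb 1)\mathtt{CYC}_j^{-1}$, where $Vy_i=x_i$, and then measures the first system in a basis containing the $x_i$.

### B. Nesting the tests

Put

$$b=\lfloor d^{1/(h+1)}\rfloor,\qquad N=b^h,\qquad\kappa=\frac{2d}{bN}\le2^{h+2}.$$

Let $w$ be a product of $|w|$ unknown states, with the empty product equal to $\mathbb 1$. For $0\le c\le h$, a *level-$c$ list* for $w$ is a classical random list of $b^{h+1-c}$ items $(z,u,v)$. Each item is either $(0,0,0)$ or consists of a complex number and two unit vectors. The nonzero $u$'s are orthonormal, and so are the nonzero $v$'s. Every item must satisfy two conditions:

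1. $\mathbb E\big[z|u\rangle\langle v|\big]=w/d$.
2. For every fixed state $\xi$ and integer $p\ge1$, the $p$th moments of $|z|$, $d\langle u|\xi|u\rangle$ and $d\langle v|\xi|v\rangle$ are bounded by constants depending only on $p$ and $h$.

**Lemma 3.** *If $|w|\le k(2^c-1)$, then a level-$c$ list for $w$ can be generated in at most $(2^c-1)N$ rounds.*

*Proof.* If $w$ is empty, take $z=1$ and let $u=v$ run over columns of a Haar-random unitary. Condition 1 is clear, and the $p$th moment of $d\langle u|\xi|u\rangle$ is at most $p!$. This covers $c=0$.

Otherwise write $w=w_1Xw_2$, where $X$ is a block and $|w_1|,|w_2|\le k(2^{c-1}-1)$. By induction, generate independent level-$(c-1)$ lists $(z_i,u_i,v_i)$ and $(z_i',u_i',v_i')$ for $w_1$ and $w_2$. Run the test of Sec. III A $N$ times on $X$ with $x_i=v_i$ and $y_i=u_i'$, omitting indices at which either item is zero.

Divide the indices into fixed groups of size $b$. Each group yields one new item, which is zero if the group receives no click. If it receives $K\ge1$ clicks, choose one of them uniformly, say $(i,\omega)$, and output

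$$(\kappa K\omega z_iz_i',\;u_i,\;v_i').$$

The new vectors inherit orthonormality. The factor $K$ cancels the probability of the uniform choice. By Eq. (5) and independence of the two lists, the mean in condition 1 is

$$\frac{\kappa N}2\sum_{i\in\text{group}}\mathbb E\big[z_i|u_i\rangle\langle v_i|\big]\,X\,\mathbb E\big[z_i'|u_i'\rangle\langle v_i'|\big]=\frac{\kappa Nb}{2d^2}\,w=\frac wd .$$

For condition 2, let $Y_i$ be one plus the sum of all the quantities in that condition for the two $i$th items, taken for $\xi$ and for the first and last states of $X$. All moments of $Y_i$ are bounded. Given the lists, the expected number of clicks on $i$ is $r_i\le NY_i/d\le Y_i/b$. By Minkowski's inequality, the group total $r=\sum_ir_i$ also has bounded moments.

Given that one particular run clicks in the group, the number of other clicks there is binomial with mean at most $r$. Summing over clicks, each new $p$th moment is therefore at most a constant times

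$$\frac1b\sum_{i\in\text{group}}\mathbb E\big[Y_i^{2p+1}(1+r)^p\big].$$

This is bounded by the Cauchy–Schwarz inequality. ∎

### C. Estimating the invariant

It suffices to construct an unbiased estimator of $\Delta_n$ with second moment at most $C$, using $O(N)$ rounds. Averaging $O(\epsilon^{-2})$ repetitions then proves Theorem 1(a) by Chebyshev's inequality.

**No known state.** Since $n\le k2^h$, we can write $\rho_1\cdots\rho_n=wX$ with $X$ a block and $|w|\le k(2^h-1)$. Generate a level-$h$ list for $w$, which has $b$ items. Test $X$ a total of $N$ times with $x_i=v_i$ and $y_i=u_i$, and output $\kappa\sum_{\text{clicks}}\omega z_i$.

By Eq. (5), the mean is $\frac12\kappa Nb\,\mathrm{Tr}[wX]/d=\Delta_n$. The second moment is at most

$$\kappa^2\,\mathbb E\Big[\Big(\sum_ir_i|z_i|\Big)^2+\sum_ir_i|z_i|^2\Big]\le C,$$

where $r_i$ is again the expected number of clicks on $i$.

**Some known states.** Write $\Delta_n=\mathrm{Tr}[\widetilde W_1W_1\cdots\widetilde W_rW_r]$. Here the $\widetilde W_s$ and $W_s$ are the products over maximal runs of known and unknown states, respectively. Each $g_s=\|\widetilde W_s\|_1$ is at most one, and we may assume it is nonzero.

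Independently for each $s$, sample a pair of singular vectors with probability proportional to the singular value. Then $\widetilde W_s=g_s\,\mathbb E|\psi_s\rangle\langle\phi_s|$, and so

$$\Delta_n=\Big(\prod_sg_s\Big)\,\mathbb E\prod_s\langle\phi_s|W_s|\psi_{s+1}\rangle,\qquad\psi_{r+1}=\psi_1.\tag{6}$$

The factors can be estimated independently. It thus suffices to treat $\langle\phi|W|\psi\rangle$ for known unit vectors $\phi,\psi$ and $|W|\le k(2^{h+1}-1)$.

Write $W=w_1Xw_2$ with $X$ a block and $|w_1|,|w_2|\le k(2^h-1)$. From independent level-$h$ lists for $w_1$ and $w_2$, form

$$\langle x|=\frac db\sum_iz_i\langle\phi|u_i\rangle\langle v_i|,\qquad|y\rangle=\frac db\sum_iz_i'|u_i'\rangle\langle v_i'|\psi\rangle .$$

Condition 1 gives $\mathbb E\langle x|X|y\rangle=\langle\phi|W|\psi\rangle$. Orthonormality and condition 2 give $\mathbb E\|x\|^2\le Cd/b\le CN$. For any fixed state $\xi$,

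$$\|\xi^{1/2}x\|\le\frac1b\sum_i|z_i|\cdot\sqrt d\,|\langle\phi|u_i\rangle|\cdot\sqrt d\,\|\xi^{1/2}v_i\|,$$

so $\mathbb E\langle x|\xi|x\rangle\le C$. The same bounds hold for $y$.

If $x$ or $y$ vanishes, output zero. Otherwise test $X$ a total of $N$ times with the single pair $x/\|x\|$, $y/\|y\|$. Record $2\|x\|\|y\|\omega$ for a click and zero otherwise, and output the average.

Let $\rho$ and $\rho'$ be the first and last states of $X$. By Eq. (5), the conditional mean of the output is $\langle x|X|y\rangle$, whose squared modulus is at most $\langle x|\rho|x\rangle\langle y|\rho'|y\rangle$. The conditional variance is at most

$$\frac2N\big(\|y\|^2\langle x|\rho|x\rangle+\|x\|^2\langle y|\rho'|y\rangle\big).$$

Since $x$ and $y$ are independent, both bounds have expectation at most $C$. This proves Theorem 1(a).

### D. A destructive test for short runs

When $m\ge1$ and $L\le k$, the constants can also be made independent of $n$. Choose a unitary $V$ with $V\phi=\psi$. Then $|\psi\rangle\langle\phi|$ is the average of the unitaries $U_+=V$ and $U_-=V(2|\phi\rangle\langle\phi|-\mathbb 1)$.

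For a run of $j$ unknown states, choose a random sign and measure $(\mathbb 1\otimes U_\pm)\mathtt{CYC}_j$ in its eigenbasis. By Eq. (3), the observed eigenvalue has mean $\langle\phi|W|\psi\rangle$, and it has modulus one. Equation (6) then gives an unbiased estimator of $\Delta_n$ of modulus at most one. By Hoeffding's inequality, $O(\epsilon^{-2}\log(1/\delta))$ repetitions give error $\epsilon$ with probability $1-\delta$, with an absolute implied constant.

For Eq. (4), the number of systems measured together drops from $n'$ to $n'-m+1$. In the case $m=n'$, where Ref. [7] makes its largest saving, separate measurements on single systems suffice. No control qubit or Fredkin gate is needed.

## IV. Optimality of the nested cycle test

We hide a phase in a ring of states and show that information about it spreads slowly along the ring. The case $h=0$ is trivial, so assume $h\ge1$ and take $d$ large.

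### A. A ring of states with a hidden phase

Put $\ell=n$ if $m=0$, and $\ell=L$ otherwise. Minimality of $h$ gives

$$\ell>k2^{h-1}\quad(m=0),\qquad\qquad\ell>k(2^h-1)\quad(m\ge1).\tag{7}$$

In both cases $\ell>k$. Let $D=\lfloor d/\ell\rfloor$, and fix mutually orthogonal $D$-dimensional subspaces $\mathcal H_j$ for $j\in\mathbb Z_\ell$.

Place a unit vector $v_j\in\mathcal H_j$ on each vertex of a ring. On edge $j=1,\ldots,\ell$, which joins vertices $j-1$ and $j$, place the state

$$\rho_j=\beta\mathbb 1+\alpha(P_{j-1}+P_j)+\frac\alpha2\big(e^{i\theta_j}|v_{j-1}\rangle\langle v_j|+\text{h.c.}\big).\tag{8}$$

Here $P_j=|v_j\rangle\langle v_j|$ and $\beta=(1-2\alpha)/d$. The constant $\alpha\le1/4$ is fixed in Sec. IV B. Rings with a single collective phase are familiar from multiphoton interference [3]. Note that

$$C^{-1}(\mathbb 1/D+P_{j-1}+P_j)\preceq\rho_j\preceq C(\mathbb 1/D+P_{j-1}+P_j).\tag{9}$$

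If $m=0$, all the $v_j$ are independent and uniformly random. If $m\ge1$, we do the same except that $v_0$ is fixed. In that case the states (8) occupy a longest unknown run, and every other position holds $P_0$, so that $\Delta_n=\langle v_0|\rho_1\cdots\rho_\ell|v_0\rangle$.

Expand the product in a basis containing the $v_j$. Each term is a closed walk that crosses each edge at most once, so it crosses either no edge or every edge. Writing $\Theta=\sum_j\theta_j$, we obtain

$$\Delta_n=c_0+(\alpha/2)^\ell e^{i\Theta},$$

with an extra term $(\alpha/2)^2e^{-i\Theta}$ when $m=0$ and $\ell=2$. The number $c_0$ depends on neither the vectors nor the phases. A protocol with error $\epsilon_0<(\alpha/2)^\ell$ therefore distinguishes $\Theta=0$ from $\Theta=\pi$ with probability at least $2/3$.

All the states are unchanged by the *gauge transformation*

$$v_j\mapsto e^{i\chi}v_j,\qquad\theta_j\mapsto\theta_j+\chi,\qquad\theta_{j+1}\mapsto\theta_{j+1}-\chi.\tag{10}$$

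Hence the law of the measurement record, averaged over the vectors, depends on the phases only through $\Theta$.

Fix a protocol with $N\ge1$ rounds, and fix its internal randomness. We may assume $N\le D^{h/(h+1)}$, and we put

$$\lambda=N/D\le D^{-1/(h+1)}.$$

In each round, a measurement $\{M_o\}$ acts on a tensor product $\sigma$ of at most $k$ states (8). Outcome $o$ has probability $p(o|v)=\mathrm{Tr}[M_o\sigma]$. We will show that the Fisher information $J$ of the record about $\Theta$ satisfies

$$J\le CN\lambda^h.\tag{11}$$

To do so we condition on some vertices. An *arc* $I$ is a nonempty sequence of $|I|\le\ell$ consecutive edges. Its $|I|-1$ interior vertices are *free*, and all other vertices are *revealed* to the analyst, though not to the protocol. If $m\ge1$, we use only arcs for which vertex $0$ is revealed. If $m=0$, we also allow $I=\circ$, the whole ring with every vertex free.

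### B. A Poincaré inequality for the posterior

We first show that the posterior of the free vertices is concentrated. We will control its curvature only at typical points, and this does not by itself exclude several separated modes. The following lemma excludes them by following the posterior from round to round.

Inequalities of this weak form are due to Röckner and Wang [13], and were studied along annealing paths in Ref. [14]. The last step of the proof adapts the removal of sparse cuts from graph clustering [15]. We use standard facts about diffusion operators from Ref. [16].

**Lemma 4.** *Let $v$ be drawn from the normalized volume $\mu_0$ of a compact connected Riemannian manifold without boundary, with $\mathrm{Ric}\succeq1$. For $t\le N$, let $\mu_t$ be its posterior after $t$ finitely valued observations, with a smooth positive density. Put*

$$\mathcal R_t=\mathrm{Ric}-\nabla^2\log\frac{d\mu_t}{d\mu_0},\qquad\mathcal E_t(f)=\int|\nabla f|^2d\mu_t .$$

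*Suppose that, for some $B\ge N$ and $\eta>0$ and all $1\le t\le N$:*

*(i) $B^{-1}\le d\mu_t/d\mu_{t-1}\le B$ and $\mathcal R_t\succeq\frac12-B$ everywhere;*

*(ii) $\Pr[\mathcal R_t(v)\not\succeq\frac12]\le\eta$, under the joint law of $v$ and the observations.*

*Then there are $e_t\ge0$, depending on the first $t$ observations, such that all real Lipschitz $f$ satisfy*

$$\mathrm{Var}_{\mu_t}f\le8\,\mathcal E_t(f)+e_t\sup|f|^2 .\tag{12}$$

*Moreover, $\mathbb E\,e_t\le C_0B^3\eta^{1/5}$ with $C_0$ an absolute constant.*

*Proof.* Put $\delta=\eta^{1/5}$. If $\delta>10^{-6}B^{-2}$, take $e_t=1$. Otherwise call $t$ *regular* if

$$\mu_t(\mathcal R_t\not\succeq\tfrac12)\le\varepsilon:=\delta^4/(3B^2).$$

By Markov's inequality, a given $t$ is irregular with probability at most $3B^2\delta$. In this proof, norms of functions and tensor fields are $L^2(\mu_t)$ norms.

*Step 1: smoothing.* Let $t$ be regular and let $\mathcal L=\mathrm{div}\,\nabla+\nabla\log(d\mu_t/d\mu_0)\cdot\nabla$. For smooth $u$ with $|u|\le1$, put $Q^2=\int|\nabla u|^4d\mu_t$. The integrated Bochner formula and the Cauchy–Schwarz inequality give

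$$\|\mathcal Lu\|^2=\|\nabla^2u\|^2+\int\mathcal R_t(\nabla u,\nabla u)\,d\mu_t\ge\|\nabla^2u\|^2+\tfrac12\mathcal E_t(u)-B\sqrt\varepsilon\,Q .$$

Integration by parts gives

$$Q^2=-\int u\,\big[|\nabla u|^2\mathcal Lu+2\nabla^2u(\nabla u,\nabla u)\big]\,d\mu_t,$$

so $Q\le\|\mathcal Lu\|+2\|\nabla^2u\|$. Hence $B\sqrt\varepsilon\,Q\le\|\mathcal Lu\|^2+\|\nabla^2u\|^2+\frac54B^2\varepsilon$, and we conclude that

$$\mathcal E_t(u)\le4\|\mathcal Lu\|^2+\delta^4 .$$

Now let $f$ be Lipschitz with $|f|\le1$, and put $u_s=e^{s\mathcal L}f$. Then $|u_s|\le1$ and

$$\tfrac d{ds}\mathcal E_t(u_s)=-2\|\mathcal Lu_s\|^2\le-\tfrac12\big(\mathcal E_t(u_s)-\delta^4\big).$$

The spectral theorem gives $\mathcal E_t(u_1)\le1$ and $\|f-u_s\|^2\le\|f\|^2-\|u_s\|^2$. Taking $T=1+8\log(1/\delta)$ and $u=u_T$, we obtain

$$\mathcal E_t(u)\le2\delta^4,\qquad\|f-u\|^2\le2\int_0^T\mathcal E_t(u_s)\,ds\le4\mathcal E_t(f)+\delta .\tag{13}$$

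*Step 2: from one round to the next.* Call a Lipschitz function $\varphi$ with values in $[0,1]$ a *$t$-cut* if $\mu_t(\varphi>0)\le\frac12$ and $\mathcal E_t(\varphi)\le\delta^2$. We construct decreasing sets $\Omega_t$, depending on the first $t$ observations, such that

$$\mu_t(\Omega_t\cap\{\varphi=1\})\le\delta\quad\text{for every $t$-cut }\varphi.\tag{14}$$

Since $\mathrm{Ric}\succeq1$, we have $\mathrm{Var}_{\mu_0}\varphi\le\mathcal E_0(\varphi)$. Every $0$-cut thus has $\mu_0(\varphi=1)\le2\delta^2$. So we can take $\Omega_0$ to be the whole manifold, and $e_0=0$.

Suppose that Eq. (14) holds at $t-1$ and that $t$ is regular. Write $\Omega=\Omega_{t-1}$. Take $f$ and $u$ as in Step 1, and let $c$ be a $\mu_{t-1}$-median of $u$. By (i) and Eq. (13), the two functions $\min\{1,(u-c)_\pm/\sqrt\delta\}$ are $(t-1)$-cuts. Therefore

$$\mu_t\big(\Omega\cap\{|u-c|\ge\sqrt\delta\}\big)\le2B\delta,$$

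and $\int_\Omega(u-c)^2d\mu_t\le9B\delta$. Combining this with Eq. (13) gives

$$\int_\Omega(f-c)^2d\mu_t\le8\mathcal E_t(f)+20B\delta .\tag{15}$$

Thus Eq. (12) holds with $e_t=20B\delta+4\mu_t(\Omega^c)$.

*Step 3: restoring Eq. (14).* Suppose also that $\mu_t(\Omega)\ge\frac34$. Let $\varphi$ be Lipschitz with values in $[0,1]$ and $\mu_t(\Omega\cap\{\varphi>0\})\le\frac12$. It vanishes on a part of $\Omega$ of mass at least $\frac14$. In Eq. (15) for $f=\varphi$, the number $c^2$ is therefore at most four times the right-hand side. It follows that

$$\int_\Omega\varphi^2d\mu_t\le80\,\mathcal E_t(\varphi)+200B\delta .\tag{16}$$

Start from $\Omega$. As long as some $t$-cut $\varphi_i$ violates Eq. (14) for the current set, delete $\{\varphi_i=1\}$ from that set. Each deletion removes mass greater than $\delta$. By Eq. (16), each such cut satisfies $\mu_t(\Omega\cap\{\varphi_i>\frac12\})\le1000B\delta$.

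Suppose that $\nu=\lceil400B\rceil$ deletions occur, and put $\Phi=\max_{i\le\nu}(2\varphi_i-1)_+$. Then

$$\mu_t(\Omega\cap\{\Phi>0\})\le1000\nu B\delta\le\tfrac12,\qquad\mathcal E_t(\Phi)\le4\nu\delta^2.$$

Equation (16) now gives

$$\nu\delta<\mu_t(\Omega\cap\{\Phi=1\})\le320\nu\delta^2+200B\delta\le\nu\delta,$$

a contradiction. The process therefore stops at a set $\Omega_t$ satisfying Eq. (14), with $\mu_t(\Omega\setminus\Omega_t)\le10^6B^2\delta$.

*Step 4: failures.* From the first $t$ that is irregular or has $\mu_t(\Omega_{t-1})<\frac34$, leave the sets unchanged and put $e_t=1$. Since $\mu_t$ is the conditional law of $v$, summing the deleted masses gives $\Pr[v\notin\Omega_N]\le10^6NB^2\delta$.

A stop of the first kind has probability at most $3NB^2\delta$. Given a stop of the second kind, $v\notin\Omega_N$ has probability greater than $\frac14$. Such a stop therefore has probability at most $4\Pr[v\notin\Omega_N]$. As $N\le B$, the bound on $\mathbb E\,e_t$ follows. ∎

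**Application to the ring.** Fix the revealed vertices. Give the product of the free spheres the metric in which each has radius $\sqrt D$. Its Ricci curvature is $(2D-2)/D\ge1$. For unit tangent vectors $\xi,\zeta$,

$$\partial_\xi v_j=\xi_j/\sqrt D,\qquad\nabla^2v_j(\xi,\zeta)=-\mathrm{Re}\langle\xi_j|\zeta_j\rangle\,v_j/D .$$

Write a state (8) as $\rho=\beta\mathbb 1+GG^\dagger$, where

$$G=\sqrt\alpha\,(v_{j-1},v_j)\begin{pmatrix}1&e^{i\theta_j}/2\\e^{-i\theta_j}/2&1\end{pmatrix}^{1/2}.$$

The matrix under the square root has eigenvalues $\frac12$ and $\frac32$, and $\beta\ge1/(4\ell D)$. With $G_\xi=\partial_\xi G$, we therefore have

$$\|\rho^{-1/2}G\|\le1,\qquad\|G_\xi\|_2^2\le\frac{3\alpha}{2D},\qquad\|\rho^{-1/2}G_\xi\|^2\le6\ell\alpha .$$

Also $\nabla^2G(\xi,\zeta)=G\Gamma$ with $\|\Gamma\|\le2/D$. Thus

$$\partial_\xi\rho=G_\xi G^\dagger+\text{h.c.},\qquad\nabla^2\rho(\xi,\zeta)=G_\xi G_\zeta^\dagger+G\Gamma G^\dagger+\text{h.c.}$$

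The product rule has two consequences for $\sigma$. First, for large $D$,

$$\pm\nabla^2\sigma(\xi,\xi)\preceq R\,\sigma,\qquad R:=24k^2\ell\alpha .\tag{17}$$

Second, $\partial_\xi\sigma$ and $\nabla^2\sigma(\xi,\zeta)$ are sums of at most $C$ terms $KZ\sigma^{1/2}$ and their adjoints. Here $\|Z\|\le C$, $\|K\|_2^2\le C/D$, and $K$ does not depend on $\zeta$. Explicitly, $K$ equals $G_\xi$ or $G/\sqrt D$ on one system and $\rho^{1/2}$ on the others.

By the Cauchy–Schwarz inequality, $|\mathrm{Tr}[M_oKZ\sigma^{1/2}]|^2\le C\,p(o|v)\,\mathrm{Tr}[M_oKK^\dagger]$. Summing over outcomes yields

$$\sum_o\frac{|\nabla^2p(o|v)(\xi,\cdot)|^2}{p(o|v)}\le\frac CD.\tag{18}$$

In the same way, every Hermitian $O$ satisfies

$$|\nabla\mathrm{Tr}[O\sigma]|^2\le\frac CD\,\mathrm{Tr}[O\sigma O].\tag{19}$$

Let $Y_t=\nabla^2p/p$, evaluated at the outcome of round $t$. Then $\mathcal R_t\succeq1-\sum_{s\le t}Y_s$. Given $v$, the $Y_t$ are martingale differences, because $\sum_op(o|v)=1$. Equations (17) and (18) give $\|Y_t\|\le R$ and $\sum_t\mathbb E[Y_t^2\mid\text{past}]\preceq C\lambda$.

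We use the matrix Freedman inequality in the following form [17, Thm. 3.1]. For Hermitian $r\times r$ martingale differences of norm at most $R$, with predictable quadratic variation at most $V$, the sum has an eigenvalue at least $a$ with probability at most $r(eV/Ra)^{a/R}$. Taking $a=\frac12$ shows that (ii) holds with

$$\eta=CD^{\,1-1/[2R(h+1)]}.$$

Since $(2d)^{-k}\mathbb 1\preceq\sigma\preceq\mathbb 1$, condition (i) holds with $B=(2d)^k$ whenever $R\le1$.

We now fix $\alpha$ so that $1/[2R(h+1)]\ge1+5(4k+h+2)$. Then Eq. (12) holds, uniformly in the phases and the revealed vertices, with

$$\mathbb E\,e_t\le CD^{-(k+h+2)}.\tag{20}$$

### C. Clusters of measured edges

A round may measure states from several separate parts of the ring. The next lemma shows that each additional part costs a factor $\lambda$. It is similar in spirit to finite quantum de Finetti theorems [18].

Let $\sigma_\gamma$ be a tensor product of at most $k$ states (8), all of whose vertices are free. In this subsection, $\mathbb E$ is the uniform average over those vertices, and $\tau_\gamma=\mathbb E\sigma_\gamma$. The Haar moment bound $\mathbb EP_j^{\otimes p}\preceq p!\,\mathbb 1/D^p$ and Eq. (9) give

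$$\tau_\gamma\preceq C\sigma_\gamma.\tag{21}$$

Call a weight $\Lambda$ *admissible* if, as a function of any single vertex, it is a finite sum of squared moduli of holomorphic polynomials of degree at most $kN$. The likelihood of any record is admissible, because $\rho=\beta\mathbb 1+GG^\dagger$ with $G$ linear in the vertices.

**Lemma 5.** *For every admissible $\Lambda$ and every operator $O$,*

$$\mathbb E\big[|\mathrm{Tr}[O(\sigma_\gamma-\tau_\gamma)]|^2\Lambda\big]\le C\lambda\,\mathbb E\big[\mathrm{Tr}[O\sigma_\gamma O^\dagger]\,\Lambda\big].$$

*Proof.* Expand each state by Eq. (8), writing $\mathbb 1/d$ as an average of basis projectors. Then $\mathrm{Tr}[O\sigma_\gamma]$ is a bounded linear combination of averages of expressions

$$g=\langle v_{i_1}\otimes\cdots\otimes v_{i_a}|T|v_{j_1}\otimes\cdots\otimes v_{j_a}\rangle,\qquad a\le k.$$

Here $T$ is obtained from $O$ by inserting basis vectors in the remaining slots and restricting to the relevant subspaces. Define

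$$\|T\|_v^2=\mathrm{Tr}\Big[T\bigotimes_s(\mathbb 1/D+P_{j_s})\,T^\dagger\Big].$$

By Eq. (9), the average of $\|T\|_v^2$ over the inserted basis vectors is at most $C\,\mathrm{Tr}[O\sigma_\gamma O^\dagger]$. By convexity, it suffices to prove

$$\mathbb E[|g-\mathbb Eg|^2\Lambda]\le C\lambda\,\mathbb E[\|T\|_v^2\Lambda].\tag{22}$$

Let $a\ge1$. Write $z=v_{i_1}$, and expand the first bra as $g=\sum_\mu\bar z_\mu u_\mu$. Put $g'=D^{-1}\sum_\mu\partial u_\mu/\partial z_\mu$. This is a sum of at most $a$ expressions of the same type as $g$, each with $a-1$ slots.

The tensor $T'$ of each such expression is $D^{-1}$ times the contraction of the first output of $T$ with one input. The Cauchy–Schwarz inequality on the $D$ terms of this contraction gives $\|T'\|_v\le\|T\|_v$. In particular, $|g|$, $|g'|$ and $(\sum_\mu|u_\mu|^2)^{1/2}$ are all at most $C\|T\|_v$. We claim that

$$\mathbb E[|g-g'|^2\Lambda]\le C\lambda\,\mathbb E[\|T\|_v^2\Lambda].\tag{23}$$

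Fix the other vertices. Both $|g-g'|$ and $\|T\|_v$ are invariant under $z\mapsto e^{i\chi}z$. Averaging $\Lambda$ over $\chi$, we may assume that $\Lambda=|F(z)|^2$ with $F$ holomorphic and homogeneous of degree $p\le kN$.

For the standard complex Gaussian measure on $\mathbb C^D$, the operator $a_\mu=\partial/\partial\bar z_\mu$ has adjoint $a_\mu^\dagger=\bar z_\mu-\partial/\partial z_\mu$, and $[a_\mu,a_\nu^\dagger]=\delta_{\mu\nu}$. On polynomials of degree at most $r$, the number operator $\sum_\mu a_\mu^\dagger a_\mu$ is at most $r$. Such polynomials $f_\mu$ therefore satisfy

$$\Big\|\sum_\mu a_\mu^\dagger f_\mu\Big\|^2=\sum_\mu\|f_\mu\|^2+\sum_{\mu,\nu}\langle a_\nu f_\mu,a_\mu f_\nu\rangle\le(r+1)\sum_\mu\|f_\mu\|^2 .$$

Apply this to $f_\mu=u_\mu\bar F$, noting that $\partial\bar F/\partial z_\mu=0$, and rescale $z$ by $\sqrt s$ with $s=D+p$. Under the probability density proportional to $|F(z)|^2e^{-s\|z\|^2}$, we get

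$$\mathbb E\Big|g(z)-\frac Ds\,g'(z)\Big|^2\le\frac{p+2k+1}s\,\mathbb E\sum_\mu|u_\mu(z)|^2.$$

Under this density, the direction of $z$ has weight $\Lambda$ on the sphere. It is independent of $\|z\|^2$, which is gamma distributed with mean $1$ and variance $1/s$. Hence $\mathbb E(\|z\|^q-1)^2\le C/D$ for $0\le q\le2k$.

The functions $g$, $g'$ and $u_\mu$ are homogeneous of degree at most $2k$, and $1-D/s\le k\lambda$. Replacing $z$ by $z/\|z\|$ and $D/s$ by $1$ thus costs at most $C(1/D+\lambda^2)\le C\lambda$ times the weighted mean of $\|T\|_v^2$. This proves Eq. (23).

Iterating Eq. (23) reduces $g$ to a constant $g_0$ that does not depend on $\Lambda$, with $\mathbb E[|g-g_0|^2\Lambda]\le C\lambda\,\mathbb E[\|T\|_v^2\Lambda]$. Taking $\Lambda=1$ and using the Haar moment bound gives

$$|\mathbb Eg-g_0|^2\le C\lambda D^{-a}\|T\|_2^2\le C\lambda\|T\|_v^2$$

at every $v$. Equation (22) follows. ∎

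### D. Information gained in one round

Let $s_{t,e}$ be the derivative with respect to $\theta_e$ of the log-likelihood of the first $t$ outcomes, given all the vertices. For $e\in I$, define

$$S_t^I=\mathbb E[s_{t,e}\mid\text{first $t$ outcomes, revealed vertices of }I],\qquad J_t^I=\mathbb E(S_t^I)^2 .$$

Thus $S_t^I$ is the score after the free vertices have been integrated out. By Eq. (10), that integrated likelihood depends on the phases in $I$ only through their sum. So $S_t^I$ does not depend on the choice of $e\in I$.

Since $\pm\partial_{\theta_e}\rho_e\preceq\rho_e$, the martingale $s_{t,e}$ has increments bounded by $k$. Consequently

$$|S_t^I|\le kN,\qquad J_t^I\le k^2N.\tag{24}$$

Let $\bar J(x)$ be the maximum of $J_t^I$ over all $t\le N$ and all arcs with $|I|\ge x$. Tracking Fisher information recursively through an adaptive protocol is also the strategy of Ref. [19], in a different setting. Our recursion is in the length of the arc.

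**Lemma 6.** *For an arc with $|I|>k$,*

$$J_{t+1}^I-J_t^I\le\frac CD\sum_{q=1}^k\lambda^{q-1}\,\bar J\Big(\frac{|I|-k}{q+1}\Big)+CD^{-h}.\tag{25}$$

*For $I=\circ$, the same bound holds with $(\ell-k)/q$ as the argument of $\bar J$.*

*Proof.* Fix the revealed vertices and the first $t$ outcomes, and write $\langle\cdot\rangle$ for the posterior mean. Let $\bar p(o)=\langle p(o|v)\rangle$ be the law of the next outcome, and let $\partial$ be the derivative with respect to a phase in $I$. The chain rule for Fisher information gives

$$J_{t+1}^I-J_t^I=\mathbb E\,\iota,\qquad\iota=\sum_o\frac{(\partial\bar p(o))^2}{\bar p(o)}.$$

Set $a_o=\partial\bar p(o)/\bar p(o)$ and $O=\sum_oa_oM_o$, and hold $O$ fixed from now on. Since $O^2\preceq\sum_oa_o^2M_o$ and $\sigma\succeq(2d)^{-k}\mathbb 1$,

$$\iota=\partial\langle\mathrm{Tr}[O\sigma]\rangle,\qquad\langle\mathrm{Tr}[O\sigma O]\rangle\le\iota,\qquad\|O\|^2\le(2d)^k\iota .\tag{26}$$

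*Decomposition.* Consider the graph formed by the edges measured in the next round. A *cluster* $\gamma$ is a connected component of this graph with no revealed vertex. Write $\sigma=\sigma_0\otimes\bigotimes_\gamma\sigma_\gamma$, where $\sigma_0$ collects the copies outside all clusters. Different factors involve disjoint sets of vertices.

Each cluster is a path, because $\ell>k$. Gauge transformations at its vertices can remove all its phases, so $\tau_\gamma$ is independent of the phases. We have $\mathrm{Tr}[O\sigma]=\sum_{\mathcal A}f_{\mathcal A}$, where $\mathcal A$ ranges over sets of clusters and

$$f_{\mathcal A}=\mathrm{Tr}\Big[O\Big(\sigma_0\otimes\bigotimes_{\gamma\in\mathcal A}(\sigma_\gamma-\tau_\gamma)\otimes\bigotimes_{\gamma\notin\mathcal A}\tau_\gamma\Big)\Big].$$

Each $f_{\mathcal A}$ is gauge invariant. Put $q=|\mathcal A|$.

*Moving the phase.* Delete from $I$ the edges of the clusters in $\mathcal A$, together with the measured edges that lie in no cluster. The latter form an initial and a final segment of $I$. At least $|I|-k$ edges remain, in at most $q+1$ arcs. For $I=\circ$ and $q\ge1$, they form at most $q$ arcs. For $I=\circ$ and $q=0$, the function $f_{\mathcal A}$ is constant and can be discarded.

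Let $I_{\mathcal A}$ be a longest remaining arc. The function $f_{\mathcal A}$ depends on neither the phases nor the interior vertices of $I_{\mathcal A}$. By gauge invariance, we may compute $\partial\langle f_{\mathcal A}\rangle$ using any edge of $I$. Choosing $e\in I_{\mathcal A}$ gives

$$\partial\langle f_{\mathcal A}\rangle=\mathrm{Cov}(f_{\mathcal A},s_{t,e})=\mathrm{Cov}(f_{\mathcal A},S_t^{I_{\mathcal A}}).\tag{27}$$

The second equality follows by averaging first over the interior vertices of $I_{\mathcal A}$.

*Bounding the gradient.* We claim that

$$\mathcal E_t(f_{\mathcal A})\le C\lambda^{(q-1)_+}\,\iota/D .\tag{28}$$

Consider the derivatives with respect to the vertices of one factor $\sigma_*$, which is either $\sigma_0$ or $\sigma_\gamma$ with $\gamma\in\mathcal A$. Let $O_*$ be the Hermitian operator obtained by contracting $O$ with all the other factors in $f_{\mathcal A}$. By Eq. (19), this part of the squared gradient is at most $(C/D)\,\mathrm{Tr}[O_*\sigma_*O_*]$.

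We undo the contractions one at a time. Suppose that $O''=\mathrm{Tr}_1[O'(X\otimes\mathbb 1)]$, and that $Y\succeq0$ acts on the systems already restored. Let $O'_{ab}=\langle a|O'Y^{1/2}|b\rangle$ be the matrix elements with respect to those systems. For any state $\sigma_1$ on the contracted systems,

$$\mathrm{Tr}[O''YO''^\dagger]=\sum_{a,b}|\mathrm{Tr}[O'_{ab}X]|^2,\qquad\sum_{a,b}\mathrm{Tr}[O'_{ab}\sigma_1O'^\dagger_{ab}]=\mathrm{Tr}[O'(\sigma_1\otimes Y)O'^\dagger].$$

If $X=\sigma_0$ or $X=\tau_\gamma$, the Cauchy–Schwarz inequality and Eq. (21) bound the first expression by $C$ times the second, with $\sigma_1=\sigma_0$ or $\sigma_1=\sigma_\gamma$.

If $X=\sigma_\gamma-\tau_\gamma$, then $O'$ and $Y$ do not depend on the vertices of $\gamma$. Integrating over those vertices against the likelihood, Lemma 5 gives the same comparison with the factor $C\lambda$.

At least $(q-1)_+$ contractions are of the second kind. Once all contractions are undone, we are left with $\langle\mathrm{Tr}[O\sigma O]\rangle\le\iota$. This proves Eq. (28).

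*Conclusion.* Since $|f_{\mathcal A}|\le2^k\|O\|$, Eqs. (12), (26) and (28) give

$$\mathrm{Var}f_{\mathcal A}\le C\big(\lambda^{(q-1)_+}/D+d^ke_t\big)\,\iota.$$

Apply the Cauchy–Schwarz inequality in Eq. (27) and sum over $\mathcal A$. If $\iota>0$, dividing by $\sqrt\iota$ and squaring gives

$$\iota\le C\sum_{\mathcal A}\big(\lambda^{(|\mathcal A|-1)_+}/D+d^ke_t\big)\,\big\langle(S_t^{I_{\mathcal A}})^2\big\rangle .$$

Now take expectations. By Eqs. (20) and (24), the terms containing $e_t$ contribute at most $CD^{-h}$. The arc $I_{\mathcal A}$ depends on the record, but there are at most $C$ arcs, so we may sum over all those of the required length. The term $q=0$ is absorbed into the term $q=1$. ∎

### E. The lower bound

We show by induction on $c=0,\ldots,h$ that

$$|I|>k(2^c-1)\quad\Longrightarrow\quad J_t^I\le CN\lambda^c\ \text{ for all }t\le N.\tag{29}$$

The case $c=0$ is Eq. (24). Let $c\ge1$. For $1\le q\le c$, the inequality $q+1\le2^q$ gives

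$$\frac{|I|-k}{q+1}>\frac{k(2^c-2)}{2^q}\ge k(2^{c-q}-1).$$

By induction, the $q$th term of Eq. (25) is at most $C\lambda^{q-1}N\lambda^{c-q}/D=C\lambda^c$. For $q>c$, Eq. (24) bounds it by $C\lambda^q\le C\lambda^c$. Also $D^{-h}\le\lambda^c$. Summing over the rounds proves Eq. (29).

If $m\ge1$, apply Eq. (29) with $c=h$ to the arc $1,\ldots,\ell$. This is allowed by Eq. (7). The only revealed vertex is the fixed vector $v_0$, so we obtain Eq. (11).

If $m=0$, apply Lemma 6 to $I=\circ$. For $1\le q\le h$, Eq. (7) and $q\le2^{q-1}$ give

$$\frac{\ell-k}q>\frac{k(2^{h-1}-1)}{2^{q-1}}\ge k(2^{h-q}-1).$$

By Eq. (29), and by Eq. (24) for $q>h$, each round contributes at most $C\lambda^h$. We again obtain Eq. (11).

The total variation distance between the records at $\Theta=0$ and $\Theta=\pi$ is therefore at most

$$\frac12\int_0^\pi\sqrt J\,d\Theta\le C\sqrt{N^{h+1}/D^h}.$$

This holds for every value of the internal randomness, and hence also for randomized protocols. Success probability $2/3$ requires distance at least $1/3$, so $N=\Omega(d^{h/(h+1)})$. The number of rounds is at most the number of copies, which proves Theorem 1(b).

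**Proof of Corollary 2.** The upper bounds are special cases of Theorem 1(a). For the lower bounds, take $\ell=t$ and $\rho=t^{-1}\sum_j\rho_j$, with $v_0=\phi$ in the second problem. A copy of $\rho$ is obtained by requesting $\rho_j$ for a uniformly random $j$. A $k$-copy protocol for $\rho$ is thus also a $k$-copy protocol for the ring.

Expand $\rho^t$ in closed walks. Only walks that wind around the ring depend on the phases, and these use all $t$ steps. They contribute $2t(\alpha/2t)^t\cos\Theta$ to $\mathrm{Tr}[\rho^t]$ and $2(\alpha/2t)^t\cos\Theta$ to $\langle\phi|\rho^t|\phi\rangle$. Estimating either quantity to small constant error therefore distinguishes $\Theta=0$ from $\Theta=\pi$, and the bound above applies. ∎

## V. Discussion and outlook

We have determined the dimension dependence of the cost of estimating a Bargmann invariant, for every arrangement of known states and every bound on the number of systems measured together. Classical information helps in two ways. It cuts the trace into runs that can be measured separately, so that only the longest run sets the exponent. It also supplies a known vector at each end of a run, which raises the reachable length from $k2^h$ to $k(2^{h+1}-1)$ at the same exponent.

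For the traces considered in Ref. [7] with $m\ge1$, joint measurements on $n'-m+1$ systems suffice. Using even one system fewer forces a cost of $\Omega(\sqrt d)$. For moments, Corollary 2 gives the optimal exponent throughout the range $t>2k$, which was previously settled only for $k=1$ [11]. It also shows that rank-one observables can be strictly cheaper than general bounded ones. With single copies, $\langle\phi|\rho^3|\phi\rangle$ costs $\Theta(\sqrt d)$, whereas $\mathrm{Tr}[O\rho^3]$ costs $\Theta(d^{2/3})$ in the worst case [11].

The results have several limits. The lower bound is a worst case over the known states, at a small constant error. We have not optimized the dependence on $\epsilon$, $n$ or $k$, or the gate complexity. Equation (6) uses the bounded trace norm of states, so our savings do not extend automatically to the general observables allowed in Refs. [6,7]. Finally, circuits that keep a quantum register while resetting others fall outside our model.

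Natural next steps are to find the optimal dependence on $\epsilon$ and to allow a small quantum memory between rounds. Lemma 4 makes no reference to quantum states, and it may be useful in other lower bounds for adaptive measurements.
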